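\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Mpl}{\mathfrak{M}^+}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Optimal Sobolev inequalities in the hyperbolic space]{A short proof of the optimal Sobolev inequalities in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $1\le m<n$ and an arbitrary rearrangement-invariant space $X$, Mihula determined whether some rearrangement-invariant space $Y$ satisfies $\|u\|_{Y(\Hn)}\le C\|\nabla_g^m u\|_{X(\Hn)}$, and he found the smallest one. We give a short, elementary proof of this theorem and of the reduction principle behind it. A one-line commutation inequality replaces the analysis of iterated Hardy operators, and a single truncation replaces the symmetrization theorems. The proof works for every $m\in\N$.
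\end{abstract}

\maketitle

\section{Introduction}

Once a Sobolev inequality is known to hold, one may ask how far the norm on its left-hand side can be strengthened. This paper concerns that question for the inequality
\begin{equation}\label{sob}
\|u\|_{Y(\Hn)}\le C\|\nabla_g^m u\|_{X(\Hn)},\qquad u\in V_0^mX(\Hn),
\end{equation}
in the hyperbolic space of dimension $n\ge2$. Here $X$ and $Y$ are rearrangement-invariant function spaces, and $\nabla_g^m$ stands for $\Delta_g^{m/2}$ if $m$ is even and for $\nabla_g\Delta_g^{(m-1)/2}$ if $m$ is odd. The Sobolev class $V_0^mX(\Hn)$ is defined in Section~\ref{sec:prel}.

Mihula \cite{M} answered the question completely for $m<n$. His reduction principle \cite[Theorem~3.1]{M} says that \eqref{sob} holds exactly when a certain product $T_m$ of Hardy operators is bounded from $X$ to $Y$, and it gives conditions under which a simpler product $S_m$ can be used instead. His general theorem \cite[Theorem~3.13]{M} then identifies the optimal $Y$ for every $X$ that has a target at all. We reprove both results in full (Theorems~\ref{thm:red} and~\ref{thm:opt}), together with the variant \cite[Theorem~3.3]{M}. The assumption $m<n$ turns out not to be needed. We do not revisit the other special cases and the examples in \cite{M}.

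The proof in \cite{M}, the only one we know of, rests on three substantial results: a P\'olya--Szeg\H{o} inequality for rearrangement-invariant norms, adapted from \cite{N}; a Talenti type estimate from \cite{NN}; and a theorem on kernel operators restricted to nonincreasing functions \cite[Theorem~9.5]{CPS}, \cite[Theorem~3.10]{Pe}. It also draws on a long study of the kernels of iterated Hardy operators and of the norms they induce \cite[Section~4]{M}. We use none of this. Apart from basic facts about rearrangements and weak derivatives, we quote only the Euclidean Gagliardo--Nirenberg inequality and interior elliptic regularity. Three changes make this possible.

First, $T_m$ is built from the averaging operator $P$ and two weighted Hardy operators $H_1$ and $H_2$, and these satisfy the pointwise inequalities
\[
H_\alpha\le PH_\alpha\le H_\alpha P .
\]
Hence $S_m\le T_m\le S_mP^{\lfloor m/2\rfloor}$. This replaces the kernel estimates, as well as the induction through intermediate optimal spaces in \cite[Proposition~4.7(i)]{M}. Second, truncating $u$ between the levels $u^*(s)$ and $u^*(s/2)$ gives the first and the second order rearrangement estimates at once. It requires neither the sharp isoperimetric inequality, nor the coarea formula, nor differentiation of $u^*$. Third, we pass from regular test functions to general ones by mollification, so no reduction to nonincreasing functions is needed.

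The overall plan (iterate the estimates of orders one and two, test with radial functions, and dualize) is that of \cite{M}, and it goes back to \cite{EKP,KP,CPS}. The radial test functions are also those of \cite{M}. Formulas for $H_\alpha P$ and $PH_\alpha$ occur there too, but the commutation inequality is not used. The truncation method is due to Maz'ya (see \cite{Maz}). For its use at levels given by $u^*$ see Mart\'in, Milman and Pustylnik \cite{MMP}, and for estimates of differences $u^*(t)-u^*(2t)$ see Kolyada \cite{Ko}. Our second order estimate is a finite-difference form of Talenti's argument \cite{T}, without the sharp constant. Talenti's principle has recently been iterated on manifolds, for Lebesgue norms, in \cite{FK}.

Section~\ref{sec:prel} fixes the definitions, and Section~\ref{sec:main} states the theorems. Five auxiliary propositions are proved in Section~\ref{sec:aux}, and the theorems are deduced from them in Section~\ref{sec:proofs}.

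\section{Preliminaries}\label{sec:prel}

We fix integers $n\ge2$ and $m\ge1$ and put
\[
k=\lceil m/2\rceil-1,\qquad l=\lfloor m/2\rfloor .
\]
Thus $l=k$ if $m$ is odd, and $l=k+1$ if $m$ is even.

\subsection{The hyperbolic space}
We realize $\Hn$ as the unit ball of $\R^n$ with the metric $g=4(1-|x|^2)^{-2}|\mathrm dx|^2$. Its volume, gradient and Laplace--Beltrami operator are $V_g$, $\nabla_g$ and $\Delta_g$. The length $|\nabla_gu|$ is taken in the metric $g$, and boundedness of sets refers to the hyperbolic distance. We write $\dist(x)$ for the distance from $x$ to the origin. A ball of radius $r$ has volume
\[
V(r)=n\omega_n\int_0^r(\sinh\rho)^{n-1}\dd\rho,
\]
where $\omega_n$ is the volume of the Euclidean unit ball. If $u=U\circ\dist$, then, away from the origin,
\begin{equation}\label{polar}
|\nabla_gu|=|U'|\circ\dist,\qquad \Delta_gu=\frac{(V'U')'}{V'}\circ\dist .
\end{equation}

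\subsection{Rearrangement-invariant function spaces}
Our reference for this subsection is \cite[Chapters~1 and~2]{BS}. Let $\Mpl$ be the set of measurable functions $(0,\infty)\to[0,\infty]$. Let $(R,\mu)$ be $(\Hn,V_g)$, or $(0,\infty)$ with the Lebesgue measure. For a measurable $f$ on $R$ and $t>0$, set
\[
f^*(t)=\inf\{\lambda>0:\mu(\{|f|>\lambda\})\le t\},\qquad f^{**}(t)=\frac1t\int_0^tf^*(s)\dd s .
\]
Then $\mu(\{|f|>f^*(t)\})\le t$ and $(f+h)^{**}\le f^{**}+h^{**}$. If $0\le f_j\uparrow f$ a.e., then $f_j^*\uparrow f^*$. Moreover,
\begin{equation}\label{HL}
\int_E|f|\dd\mu\le tf^{**}(t)\qquad\text{whenever }\mu(E)\le t .
\end{equation}

A \emph{rearrangement-invariant (r.i.) function norm} is a map $\|\cdot\|_X\colon\Mpl\to[0,\infty]$ with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item It is positively homogeneous and subadditive, and $\|f\|_X=0$ exactly when $f=0$ a.e.
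\item If $f\le h$ a.e., then $\|f\|_X\le\|h\|_X$.
\item If $f_j\uparrow f$ a.e., then $\|f_j\|_X\uparrow\|f\|_X$.
\item If $|E|<\infty$, then $\|\chi_E\|_X<\infty$.
\item If $|E|<\infty$, then $\int_Ef\le C_E\|f\|_X$ with a finite $C_E$ independent of $f$.
\item $\|f\|_X=\|f^*\|_X$.
\end{enumerate}
The \emph{r.i.\ space} $X(R)$ consists of the functions on $R$ for which $\|f\|_{X(R)}=\|f^*\|_X$ is finite. For a vector field, we take the norm of its length. The \emph{associate norm}
\[
\|h\|_{X'}=\sup_{\|f\|_X\le1}\int_0^\infty fh
\]
is again an r.i.\ function norm; here and below, such suprema run over $\Mpl$. We have $X''=X$ and
\begin{equation}\label{dual}
\|f\|_X=\sup_{\|h\|_{X'}\le1}\int_0^\infty f^*h^* .
\end{equation}
In particular, $X'$ determines $X$, and the continuous embeddings $X\hookrightarrow Y$ and $Y'\hookrightarrow X'$ are equivalent.

Let $A$ be an integral operator with a nonnegative kernel that takes functions on $R$ to functions on $(0,\infty)$. If $A$ has norm at most $1$ both from $L^1$ to $L^1$ and from $L^\infty$ to $L^\infty$, then
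\begin{equation}\label{contr}
\|Af\|_X\le\|f\|_{X(R)}\qquad\text{for }0\le f\in X(R).
\end{equation}
This is the easy half of Calder\'on's interpolation theorem. Indeed, with $c=f^*(t)$ we have $Af\le A((f-c)_+)+c$, and so $t(Af)^{**}(t)\le\|(f-c)_+\|_{L^1}+tc=tf^{**}(t)$. The inequality $(Af)^{**}\le f^{**}$ implies \eqref{contr} by the Hardy--Littlewood--P\'olya principle \cite[Chapter~2, Theorem~4.6]{BS}.

\subsection{Hardy operators}
Put $w(t)=\min\{t^{1/n},1\}$. For $f\in\Mpl$, let
\[
Pf(t)=\frac1t\int_0^tf(s)\dd s,\qquad Qf(t)=\int_t^\infty f(s)\frac{\dd s}{s},\qquad Mf(t)=w(t)f(t).
\]
Every product of these operators is additive, positively homogeneous and order preserving on $\Mpl$, and it commutes with increasing limits. For $\alpha=1,2$, set
\[
H_\alpha=QM^\alpha,\qquad R_\alpha=M^\alpha P,\qquad G=H_2P=QM^2P=H_1R_1 .
\]
Since $w(t)^\alpha/t=\min\{t^{-1+\alpha/n},t^{-1}\}$, the operators $H_\alpha$ and $R_\alpha$ are those of \cite{M}. So are
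\[
T_m=\begin{cases}G^kH_1,&m\text{ odd},\\ G^{k+1},&m\text{ even},\end{cases}
\qquad
S_m=\begin{cases}H_2^kH_1,&m\text{ odd},\\ H_2^{k+1},&m\text{ even}.\end{cases}
\]
Given a product $A$ of $P$, $Q$ and $M$, form $A'$ by reversing the order of the factors and interchanging $P$ and $Q$. Tonelli's theorem gives $\int_0^\infty h\,Af=\int_0^\infty f\,A'h$ for $f,h\in\Mpl$, and hence
\begin{equation}\label{adj}
\|A'h\|_{X'}=\sup_{\|f\|_X\le1}\int_0^\infty h\,Af .
\end{equation}
As $G'=G$, we have
\[
T_m'=\begin{cases}R_1G^k,&m\text{ odd},\\ G^{k+1},&m\text{ even},\end{cases}
\qquad
S_m'=\begin{cases}R_1R_2^k,&m\text{ odd},\\ R_2^{k+1},&m\text{ even}.\end{cases}
\]

\subsection{Sobolev spaces in the hyperbolic space}
We use the same classes as \cite{M}. A weakly differentiable function $u$ on $\Hn$ belongs to $V_0^1X(\Hn)$ if $\|\nabla_gu\|_{X(\Hn)}<\infty$, the sets $\{|u|>\lambda\}$ have finite volume for all $\lambda>0$, and the extension of $u$ by zero is weakly differentiable on $\R^n$.

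For $m\ge2$, an $m$ times weakly differentiable $u$ belongs to $V_0^mX(\Hn)$ if
\begin{itemize}
\item $\|\nabla_g^mu\|_{X(\Hn)}<\infty$;
\item $|\nabla_g\Delta_g^{j-1}u|$ and $\Delta_g^ju$ are in $L^2_{\mathrm{loc}}(\Hn)$ for $1\le j\le l$;
\item the sets $\{|\Delta_g^ju|>\lambda\}$ are bounded for $0\le j\le k$ and $\lambda>0$.
\end{itemize}

\subsection*{Notation}
The constants implicit in $\lesssim$ and $\approx$ depend only on $n$, $m$ and, where it occurs, the index $j$. An inequality between operators means the pointwise inequality for every $f\in\Mpl$. We abbreviate $\chi_{(0,1)}$ to $\chi$.

\section{Main Results}\label{sec:main}

The first theorem is the reduction principle. For $m<n$ it is \cite[Theorem~3.1]{M}.

\begin{theorem}\label{thm:red}
Let $m\in\N$, and let $\|\cdot\|_X$ and $\|\cdot\|_Y$ be r.i.\ function norms. Consider the following inequalities, each with some finite constant.
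\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|u\|_{Y(\Hn)}\le C_1\|\nabla_g^mu\|_{X(\Hn)}$ for all $u\in V_0^mX(\Hn)$.
\item $\|T_mf\|_Y\le C_2\|f\|_X$ for all $f\in\Mpl$.
\item $\|S_mf\|_Y\le C_3\|f\|_X$ for all $f\in\Mpl$.
\end{enumerate}
Then \textup{(i)}$\Leftrightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}. All three are equivalent if $m=1$, or if $f\mapsto f^{**}$ is bounded on $X(0,\infty)$.
\end{theorem}

An r.i.\ space $Y(\Hn)$ for which \eqref{sob} holds is called a \emph{target} for $X(\Hn)$. A target is \emph{optimal} if it embeds into every target. For $m<n$, the next theorem is \cite[Theorem~3.13]{M}, and its last sentence is \cite[Theorem~3.3]{M}.

\begin{theorem}\label{thm:opt}
Let $m\in\N$, and let $\|\cdot\|_X$ be an r.i.\ function norm. Then $X(\Hn)$ has a target if and only if
\begin{equation}\label{cond}
\frac{(1+\log t)^k}{t}\chi_{(1,\infty)}(t)\in X'(0,\infty).
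\end{equation}
In that case, the functional
\[
\nu(h)=\|T_m'h^*\|_{X'}=
\begin{cases}
\|R_1(H_2P)^kh^*\|_{X'},&m\text{ odd},\\
\|(H_2P)^{k+1}h^*\|_{X'},&m\text{ even},
\end{cases}
\]
is an r.i.\ function norm, and the r.i.\ space $Y_{m,X}(\Hn)$ with associate norm $\nu$ is the optimal target. If, in addition, $m=1$ or $f\mapsto f^{**}$ is bounded on $X(0,\infty)$, then $\sigma(h)=\|S_m'h^*\|_{X'}$ is an r.i.\ function norm equivalent to $\nu$.
\end{theorem}

\section{Auxiliary Results}\label{sec:aux}

We need only two facts about iterated Hardy operators. The first compares $T_m$ with $S_m$.

\begin{proposition}\label{prop:comm}
We have $S_m\le T_m\le S_mP^l$.
\end{proposition}

\begin{proof}
The classical identity $PQ=QP=P+Q$ holds because all three operators have the kernel $1/\max\{s,t\}$. Since $w$ is nondecreasing, $PM^\alpha\le M^\alpha P$. Therefore
\[
QM^\alpha\le PQM^\alpha=QPM^\alpha\le QM^\alpha P,\qquad\text{that is,}\qquad H_\alpha\le PH_\alpha\le H_\alpha P .
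\]
In particular $H_2\le G$, which gives $S_m\le T_m$. Next, move each of the $l$ factors $P$ in $T_m$ to the right end of the product. Every step replaces some $PH_\alpha$ by $H_\alpha P$, so it can only increase the product. The result is $S_mP^l$.
\end{proof}

The second fact describes the action of $G^j$ on the single function $\chi$. For integers $j\ge0$, let
\[
\psi_j(t)=\begin{cases}1,&0<t<1,\\ (1+\log t)^j/t,&t\ge1.\end{cases}
\]

\begin{proposition}\label{prop:psi}
For every $j\ge0$, we have $PG^j\chi\approx\psi_j$ and $G^{j+1}\chi\approx\psi_j$.
\end{proposition}

\begin{proof}
Since $P\chi=\psi_0$ and $G=H_2P$, it suffices to show that $P\psi_j\approx\psi_{j+1}$ and $H_2\psi_j\approx\psi_j$. For $t\ge1$, this follows from
\[
P\psi_j(t)=\frac{j+(1+\log t)^{j+1}}{(j+1)t},\qquad
H_2\psi_j(t)=\frac1t\int_1^\infty(1+\log t+\log r)^j\frac{\dd r}{r^2},
\]
because $1+\log t+\log r$ lies between $1+\log t$ and $(1+\log t)(1+\log r)$. For $t<1$, we have $P\psi_j(t)=1$ and $0\le H_2\psi_j(t)-H_2\psi_j(1)\le n/2$.
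\end{proof}

Geometry enters the upper bound only through the following well-known inequality.

\begin{proposition}\label{prop:L1}
Every weakly differentiable $v\in L^1(\Hn)$ satisfies
\[
\|v\|_{L^1(\Hn)}+\|v\|_{L^{n/(n-1)}(\Hn)}\lesssim\|\nabla_gv\|_{L^1(\Hn)} .
\]
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. After multiplying by $\min\{1,(N-\dist)_+\}$ with $N$ large and mollifying, we may also assume that $v\in C_c^\infty(\Hn)$. Pass to the half-space model $\{x_n>0\}$, where $\mathrm dV_g=x_n^{-n}\dd x$ and $|\nabla_gv|=x_n|\nabla v|$. Integration by parts gives
\[
(n-1)\|v\|_{L^1(\Hn)}=\int x_n^{1-n}\,\partial_n|v|\dd x\le\|\nabla_gv\|_{L^1(\Hn)} .
\]
Now apply the Gagliardo--Nirenberg inequality $\|z\|_{L^{n/(n-1)}(\R^n)}\lesssim\|\nabla z\|_{L^1(\R^n)}$, valid for $z\in C_c^\infty(\R^n)$ \cite[Theorem~7.10]{GT}, to $z=x_n^{1-n}v$. It yields
\[
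\|v\|_{L^{n/(n-1)}(\Hn)}=\|z\|_{L^{n/(n-1)}(\R^n)}\lesssim\|\nabla_gv\|_{L^1(\Hn)}+(n-1)\|v\|_{L^1(\Hn)} .\qedhere
\]
\end{proof}

The last two propositions pass from Sobolev functions to the operator $T_m$ and back. In both, $\|\cdot\|_X$ is an arbitrary r.i.\ function norm.

\begin{proposition}\label{prop:upper}
For every $u\in V_0^mX(\Hn)$, there is $f\in\Mpl$ such that
\[
u^*\lesssim T_mf\qquad\text{and}\qquad\|f\|_X\le\|\nabla_g^mu\|_{X(\Hn)} .
\]
\end{proposition}

\begin{proof}
\emph{Truncation.} For the moment, let $u$ be any weakly differentiable function such that $V_g(\{|u|>\lambda\})<\infty$ for all $\lambda>0$. Then $u^*$ is finite and tends to $0$ at infinity. For $s>0$, put
\[
\delta(s)=u^*(s/2)-u^*(s),\qquad E_s=\{u^*(s)<|u|<u^*(s/2)\},
\]
and note that $V_g(E_s)\le s$. It is enough to estimate $\delta$, because
\begin{equation}\label{tele}
Q\delta(t)=\int_{t/2}^tu^*(s)\frac{\dd s}{s}\ge u^*(t)\log2 .
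\end{equation}
Fix $s$ with $\delta(s)>0$, choose $u^*(s)<a<b<u^*(s/2)$, and let
\[
v=\sgn(u)\min\{(|u|-a)_+,\,b-a\}.
\]
This function vanishes outside $\{|u|>a\}$, a set of volume at most $s$. Its modulus is at most $b-a$, with equality on $\{|u|>b\}$, a set of volume greater than $s/2$. By the chain rule, $\nabla_gv=\chi_{\{a<|u|<b\}}\nabla_gu$ a.e. Since $\max\{s,s^{1-1/n}\}=s/w(s)$, Proposition~\ref{prop:L1} gives
\begin{equation}\label{key}
b-a\lesssim\frac{w(s)}{s}\int_{E_s}|\nabla_gv|\dd V_g .
\end{equation}

\emph{First order.} Define $Ah(s)=\frac1s\int_{E_s}h\dd V_g$ and $f=A|\nabla_gu|$. Use $|\nabla_gv|\le|\nabla_gu|$ in \eqref{key} and let $b-a\to\delta(s)$. This gives $\delta\lesssim Mf$.

The operator $A$ is a contraction in $L^\infty$, since $V_g(E_s)\le s$. The sets $E_s$ and $E_{s'}$ are disjoint when $s'\ge2s$, so $\int_0^\infty\chi_{E_s}(x)\dd s/s\le\log2<1$ for every $x$. Hence $A$ is a contraction in $L^1$ as well. By \eqref{tele} and \eqref{contr},
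\begin{equation}\label{first}
u^*\lesssim QMf=H_1f\qquad\text{and}\qquad\|f\|_X\le\|\nabla_gu\|_{X(\Hn)} .
\end{equation}

\emph{Second order.} Suppose in addition that $|\nabla_gu|,\Delta_gu\in L^2_{\mathrm{loc}}(\Hn)$ and that the sets $\{|u|>\lambda\}$, $\lambda>0$, are bounded. As $a>0$, the function $v$ is then a compactly supported $W^{1,2}$ function. Integrating by parts and using \eqref{HL}, we get
\[
\int_{\Hn}|\nabla_gv|^2\dd V_g=\int_{\Hn}g(\nabla_gu,\nabla_gv)\dd V_g=-\int_{\Hn}v\,\Delta_gu\dd V_g\le(b-a)\,s\,(\Delta_gu)^{**}(s).
\]
By \eqref{key}, the Cauchy--Schwarz inequality and $V_g(E_s)\le s$,
\[
(b-a)^2\lesssim\frac{w(s)^2}{s}\int_{\Hn}|\nabla_gv|^2\dd V_g\le(b-a)\,w(s)^2(\Delta_gu)^{**}(s).
\]
Thus $\delta\lesssim M^2P(\Delta_gu)^*$, and \eqref{tele} gives
\begin{equation}\label{second}
u^*\lesssim G(\Delta_gu)^* .
\end{equation}

\emph{Iteration.} Now let $u\in V_0^mX(\Hn)$. By the definition of this class, \eqref{second} applies to $\Delta_g^ju$ for $0\le j<l$. Hence $u^*\lesssim G^l(\Delta_g^lu)^*$. If $m$ is even, take $f=(\Delta_g^lu)^*$. If $m$ is odd, then $l=k$, and we take the function $f$ obtained by applying \eqref{first} to $\Delta_g^ku$.
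\end{proof}

\begin{proposition}\label{prop:lower}
For every nonnegative $f\in C_c^\infty(0,\infty)$, there is $u\in V_0^mX(\Hn)$ such that
\[
u^*\approx T_mf\qquad\text{and}\qquad\|\nabla_g^mu\|_{X(\Hn)}=\|f\|_X .
\]
\end{proposition}

\begin{proof}
The map $\tau=V\circ\dist$ carries $V_g$ to the Lebesgue measure, so $(h\circ\tau)^*=h^*$ for $h\in\Mpl$. Let $I=V'\circ V^{-1}$. For smooth $h$, the formulas \eqref{polar} become
\begin{equation}\label{radial}
|\nabla_g(h\circ\tau)|=(I|h'|)\circ\tau,\qquad\Delta_g(h\circ\tau)=(I^2h')'\circ\tau .
\end{equation}
Since $V'\approx V^{1-1/n}$ on $(0,1]$ and $V'\approx V$ on $[1,\infty)$, we have $I(t)\approx t/w(t)$. Therefore the operators
\[
\widetilde Hh(t)=\int_t^\infty\frac{h(s)}{I(s)}\dd s,\qquad\widetilde Rh(t)=\frac1{I(t)}\int_0^th(s)\dd s
\]
satisfy $\widetilde H\approx H_1$, $\widetilde R\approx R_1$ and $\widetilde H\widetilde R\approx G$. Put $h_0=f$ if $m$ is even and $h_0=\widetilde Hf$ if $m$ is odd, and let
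\[
h_j=(\widetilde H\widetilde R)^jh_0,\qquad u_j=h_j\circ\tau,\qquad u=u_l .
\]
The function $h_0$ is smooth, constant near $0$ and zero near $\infty$. Hence $u_0\in C_c^\infty(\Hn)$, and $Ph_0\le cP\chi$ for some $c$ depending on $f$. For $j\ge1$, Proposition~\ref{prop:psi} then gives $h_j\lesssim cG^j\chi\approx c\psi_{j-1}$. So every $h_j$ is bounded and smooth on $(0,\infty)$, and it tends to $0$ at infinity.

Let $j\ge1$. By \eqref{radial}, away from the origin we have $-\Delta_gu_j=u_{j-1}$, and $|\nabla_gu_j|=(\widetilde Rh_{j-1})\circ\tau$ is bounded. Thus $u_j$ is Lipschitz, and the flux of $\nabla_gu_j$ through a sphere shrinking to the origin tends to $0$. The equation therefore holds weakly on all of $\Hn$. A weak solution with a smooth right-hand side is smooth \cite[Corollary~8.11]{GT}, so $u_j\in C^\infty(\Hn)$ by induction.

It follows that $u$ is smooth, that $\Delta_g^ju=(-1)^ju_{l-j}$ tends to $0$ at infinity for $0\le j\le l$, and that $|\nabla_g^mu|=f\circ\tau$. If $m=1$, then $u=u_0$ has compact support. In all cases, $u\in V_0^mX(\Hn)$ and $\|\nabla_g^mu\|_{X(\Hn)}=\|f\|_X$. Finally, $h_l$ is continuous and nonincreasing, so $u^*=h_l\approx T_mf$.
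\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Proposition~\ref{prop:upper} shows that (ii) implies (i).

Assume (i). By Proposition~\ref{prop:lower}, the inequality in (ii) holds for nonnegative $f\in C_c^\infty(0,\infty)$, with $C_2\approx C_1$. Now let $f\in\Mpl$ satisfy $\|f\|_X<\infty$. It is locally integrable by (P5). For $j\ge2$, let $f_j$ be the convolution of $f\chi_{(2/j,j)}$ with the standard mollifier supported in $[-1/j,1/j]$. Then $0\le f_j\in C_c^\infty(0,\infty)$, $f_j\to f$ a.e., and $\|f_j\|_X\le\|f\|_X$ by \eqref{contr}. Since $\inf_{i\ge j}f_i\uparrow f$ a.e., (P2) and (P3) give
\[
\|T_mf\|_Y\le\liminf_{j\to\infty}\|T_mf_j\|_Y\le C_2\|f\|_X .
\]
This proves (ii).

The inequality $S_m\le T_m$ of Proposition~\ref{prop:comm} shows that (ii) implies (iii). If $m=1$, then $S_m=T_m$. If $f\mapsto f^{**}$ is bounded on $X(0,\infty)$, then so is $P$, because $Pf\le f^{**}$ by \eqref{HL}. In that case (iii) and Proposition~\ref{prop:comm} yield
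\[
\|T_mf\|_Y\le\|S_mP^lf\|_Y\le C_3\|P\|_{X\to X}^l\|f\|_X .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
By Proposition~\ref{prop:psi}, we have $T_m'\chi\approx w\psi_k$ for odd $m$ and $T_m'\chi\approx\psi_k$ for even $m$. Both functions are positive, bounded on $(0,1)$, and equal to $(1+\log t)^k/t$ on $(1,\infty)$. Hence $\nu(\chi)>0$, and \eqref{cond} is equivalent to $\nu(\chi)<\infty$.

Suppose that $\nu(\chi)<\infty$; we check that $\nu$ is an r.i.\ function norm. The rightmost factor of $T_m'$ is $P$, so $\nu(h)=\|Bh^{**}\|_{X'}$ for a product $B$ of $P$, $Q$ and $M$. Consequently, $\nu$ is positively homogeneous and subadditive, and it satisfies (P2), (P3) and (P6). Let $|E|<\infty$ and $c=\max\{1,|E|\}$. Recall that $\chi^{**}(t)=\min\{1,1/t\}$, that $h^{**}$ is nonincreasing, and that $th^{**}(t)$ is nondecreasing. Together with \eqref{HL}, this gives
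\[
\chi_E^{**}\le c\chi^{**},\qquad\Big(\int_Eh\Big)\chi^{**}\le c\,h^{**}(1)\chi^{**}\le c\,h^{**}.
\]
Thus $\nu(\chi_E)\le c\,\nu(\chi)$ and $\nu(\chi)\int_Eh\le c\,\nu(h)$. These inequalities give (P4), (P5) and the rest of (P1).

Now let $\|\cdot\|_Y$ be any r.i.\ function norm, with no assumption on $\nu(\chi)$. The function $T_mf$ is nonincreasing for every $f\in\Mpl$, because the leftmost factor of $T_m$ is $Q$. By \eqref{dual} and \eqref{adj},
\[
\sup_{\|f\|_X\le1}\|T_mf\|_Y=\sup_{\|h\|_{Y'}\le1}\ \sup_{\|f\|_X\le1}\int_0^\infty h^*\,T_mf=\sup_{\|h\|_{Y'}\le1}\nu(h).
\]
By Theorem~\ref{thm:red}, $Y(\Hn)$ is a target if and only if this quantity is finite. If \eqref{cond} fails, it is never finite, since $\nu(\chi)=\infty$ and $\|\chi\|_{Y'}<\infty$. If \eqref{cond} holds, it is finite exactly when $Y'\hookrightarrow Y_{m,X}'$, that is, when $Y_{m,X}\hookrightarrow Y$. So $Y_{m,X}(\Hn)$ is a target, and it embeds into every target.

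It remains to treat $\sigma$. For $m=1$, we have $\sigma=\nu$. If $P$ is bounded on $X(0,\infty)$, then \eqref{adj} and Proposition~\ref{prop:comm} give $\sigma\le\nu\le\|P\|_{X\to X}^l\,\sigma$. The rightmost factor of $S_m'$ is also $P$, so the argument given for $\nu$ shows that $\sigma$ is an r.i.\ function norm.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} C.~Bennett and R.~Sharpley, \emph{Interpolation of operators}, Pure and Applied Mathematics 129, Academic Press, Boston, 1988.

\bibitem{CPS} A.~Cianchi, L.~Pick and L.~Slav\'ikov\'a, Higher-order Sobolev embeddings and isoperimetric inequalities, \emph{Adv. Math.} 273 (2015), 568--650.

\bibitem{EKP} D.~E. Edmunds, R.~Kerman and L.~Pick, Optimal Sobolev imbeddings involving rearrangement-invariant quasinorms, \emph{J. Funct. Anal.} 170 (2000), 307--355.

\bibitem{FK} C.~Farkas and S.~Kaj\'ant\'o, Higher-order Sobolev and Rellich inequalities via iterated Talenti's principle, arXiv:2509.19198.

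\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{KP} R.~Kerman and L.~Pick, Optimal Sobolev imbeddings, \emph{Forum Math.} 18 (2006), 535--570.

\bibitem{Ko} V.~I. Kolyada, Rearrangements of functions and embedding theorems, \emph{Russian Math. Surveys} 44 (1989), no.~5, 73--117.

\bibitem{MMP} J.~Mart\'in, M.~Milman and E.~Pustylnik, Sobolev inequalities: symmetrization and self-improvement via truncation, \emph{J. Funct. Anal.} 252 (2007), 677--695.

\bibitem{Maz} V.~Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, Grundlehren der mathematischen Wissenschaften 342, Springer, Heidelberg, 2011.

\bibitem{M} Z.~Mihula, Optimal Sobolev inequalities in the hyperbolic space, arXiv:2305.06797.

\bibitem{NN} Q.~A. Ng\^o and V.~H. Nguyen, Sharp Adams--Moser--Trudinger type inequalities in the hyperbolic space, \emph{Rev. Mat. Iberoam.} 36 (2020), 1409--1467.

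\bibitem{N} V.~H. Nguyen, The sharp Sobolev type inequalities in the Lorentz--Sobolev spaces in the hyperbolic spaces, \emph{J. Math. Anal. Appl.} 490 (2020), 124197.

\bibitem{Pe} D.~Pe\v{s}a, Reduction principle for a certain class of kernel-type operators, \emph{Math. Nachr.} 293 (2020), 761--773.

\bibitem{T} G.~Talenti, Elliptic equations and rearrangements, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 3 (1976), 697--718.

\end{thebibliography}
\end{document}
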